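\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dt}{det}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title{Universality for 1d random band matrices in the sigma-model limit:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Hermitian Gaussian matrices made of $n\times n$ blocks of size $W$,
with variance profile $J=1/W+\beta\Delta/W^2$. M.~and T.~Shcherbina proved that
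if first $W\to\infty$ and then $\beta,n\to\infty$ with $\beta\ge Cn\log^2n$,
the second correlation function at $|E|<\sqrt2$ has the GUE limit. We prove
this without Grassmann variables and without spectral analysis of a transfer
operator. Conditioning on eigenvectors reduces the first limit to Laplace's
method at leading order, and the second to a random walk estimate and a linear
recursion. The same argument covers correlation functions of every order, all
$|E|<2$ and all $\beta\gg n$, with locally uniform convergence.
\end{abstract}

\section{Introduction}\label{s:1}

A random band matrix is an $N\times N$ Hermitian matrix whose entries are
independent up to symmetry and vanish outside a band of width about $W$ around
the diagonal. For $W\gg1$ its eigenvalues have the limiting density
\[
\rho(E)=(2\pi)^{-1}\sqrt{4-E^2},\qquad |E|\le 2 .
\]
Their local statistics are expected to be Poisson for $W\ll\sqrt N$ and those
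of the GUE for $W\gg\sqrt N$. The threshold was derived by Fyodorov and Mirlin
\cite{FM} from Efetov's supersymmetric sigma-model \cite{Ef}.

Much of this picture has now been proved. On the GUE side there are the
supersymmetric analysis of M.~and T.~Shcherbina \cite{SS21} and the results of
Yau and Yin \cite{YY} and Erd\H os and Riabov \cite{ER} for $W\ge N^{1/2+c}$.
Fan and Zou \cite{FZ} obtained Poisson statistics below the threshold. Ghosal
and Remy \cite{GR} constructed the critical point process and showed that it
interpolates between the two regimes.

The sigma-model itself corresponds to a different scaling, in which
neighbouring blocks are weakly coupled. Let $N=nW$ and divide $\{1,\dots,N\}$
into $n$ consecutive blocks of size $W$. Let $H$ be the centred Hermitian
Gaussian matrix with
\begin{equation}\label{H}
\E\,H_{xy}H_{y'x'}=\delta_{xx'}\delta_{yy'}J_{jl},\qquad
J=1/W+\beta\Delta/W^2,\quad\beta>0,
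\end{equation}
for $x$ in block $j$ and $y$ in block $l$. Here
$(\Delta f)_j=\sum_{|l-j|=1}(f_l-f_j)$ is the Laplacian on $\{1,\dots,n\}$.
The correlation function $R_k$ is the density of the expected number of
ordered $k$-tuples of distinct eigenvalues of $H$. The main result of
\cite{SS18}, Theorem~1.4 there, is that $R_2$ has the GUE limit for
$|E|<\sqrt2$, when first $W\to\infty$ and then $\beta,n\to\infty$ with
$\beta\ge Cn\log^2n$.

The proof in \cite{SS18} starts from ratios of determinants at complex
energies. The leading term of their saddle-point expansion vanishes, so the
sigma-model has to be extracted from the corrections. Its transfer operator is
a non-self-adjoint $6\times6$ matrix of integral operators, which is then
studied by resolvent estimates and harmonic analysis on $U(2)$ and $U(1,1)$.

We work with $R_k$ directly, at real energies, by conditioning on $k$
eigenvectors. After this conditioning the leading term of the saddle-point
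expansion is already the answer. The limit is an ordinary integral, and it can
be written as an expectation over a random walk with $n-1$ steps of size
$\beta^{-1/2}$. For $\beta\gg n$ the walk hardly moves. The integral then
approaches its value for $n=1$, and for $n=1$ the matrix $H$ is a GUE matrix.

Most of the ingredients are known. Counting eigenvalues through eigenvectors
goes back at least to \cite{EKS}. Maltsev and Osman \cite{MO} combined it with
a duality for characteristic polynomials to prove universality for
non-Hermitian mean-field matrices. The work closest to ours in method is that
of Han \cite{Han} on non-Hermitian block band matrices. It has the same general
scheme: a Kac--Rice formula for $k$ vectors, their block Gram matrices, a
compact field produced by duality, and a remaining determinant. For the
Hermitian duality and its use for band matrices see \cite{BH,TS14}, and for
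integration over Gram matrices see \cite{F02}. The random walk picture of
one-dimensional eigenvectors is familiar from \cite{Mir,RV}. The steps specific
to the present problem are the reduction in Proposition~\ref{p:rep} and the
bounds in Lemma~\ref{l:weight} and Proposition~\ref{p:det}. The only
random matrix limit theorem we use is the classical one for the GUE.

Fix $k\ge1$ and $E\in(-2,2)$. For a real matrix $\xi=\diag(\xi_1,\dots,\xi_k)$
set
\begin{gather*}
s=\pi\rho(E)=\sqrt{1-E^2/4},\qquad \kappa=s^2\beta,\qquad
\Lambda=\diag(\lambda_1,\dots,\lambda_k)=E+\frac{\xi}{N\rho(E)},\\
\mathcal R_{Wn\beta}(\xi)=(N\rho(E))^{-k}R_k(\lambda_1,\dots,\lambda_k),\qquad
\hat\xi=\xi\oplus\xi,\qquad \mathcal V(\xi)=\prod_{a<b}(\xi_a-\xi_b).
\end{gather*}
The limiting model has three fields:
\begin{itemize}
\item positive definite $k\times k$ matrices $\Gamma_1,\dots,\Gamma_n$ with
$\sum\Gamma_j=1$ (the Gram matrices of $k$ eigenvectors restricted to the
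blocks);
\item points $\sigma_1,\dots,\sigma_n$ of the Grassmannian $\mathcal G$ of
Hermitian $2k\times2k$ matrices with $\sigma^2=1$ and $\Tr\sigma=0$;
\item complex $k\times k$ matrices $L_1,\dots,L_{n-1}$ with prescribed
anti-Hermitian parts
\begin{equation}\label{I}
L_j-L_j^*=I_j:=-\frac{\pi}{n\kappa}\sum_{l\le j}(\Gamma_l\xi-\xi\Gamma_l).
\end{equation}
\end{itemize}
Let $\|\cdot\|$ be the Hilbert--Schmidt norm, and put
\[
\|X\|_j=\|\Gamma_j^{-1/2}X\Gamma_{j+1}^{-1/2}\|,\qquad
S_j=\|\Gamma_{j+1}-\Gamma_j\|_j^2+\|L_j\|_j^2
+\tfrac12\|\sigma_{j+1}-\sigma_j\|^2 .
\]
On sequences $f_1,\dots,f_n\in\CC^k\otimes\CC^{2k}$ define the operator
\begin{align}\label{M}
&(Mf)_j=(\Gamma_j^{-1}\otimes1)\big(D_j^+(f_j-f_{j+1})
+D_{j-1}^-(f_j-f_{j-1})\big)+\Omega f_j,\\ \notag
&D_j^+=L_j\otimes1+i\Gamma_{j+1}\otimes\sigma_j+i\Gamma_j\otimes\sigma_{j+1},
\qquad D_j^-=D_j^+-I_j\otimes 1,\\ \notag
&\Omega=\frac\pi{n\kappa}(\xi\otimes1-1\otimes\hat\xi),\qquad D_0^-=D_n^+=0 .
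\end{align}
It preserves the constant sequences. We write $\dt'M$ for its determinant on
the quotient by this subspace.

\begin{theorem}\label{t:1}
For fixed $n\ge 1$ and $\beta>0$, as $W\to\infty$, the function
$\mathcal R_{Wn\beta}(\xi)$ converges locally uniformly to
\begin{equation}\label{sigma}
\mathcal R_{n\kappa}(\xi)=\frac{c_k\mathcal V^2(\xi)}{n^{k^2}}
\Big(\frac{\kappa^2}{8\pi^2}\Big)^{(n-1)k^2}\!\int
\exp\Big\{-\kappa\sum_{j<n}S_j+\frac{i\pi}n\sum_j\Tr\sigma_j\hat\xi\Big\}
\dt'M\,d\mu\prod_jd\sigma_j ,
\end{equation}
where $c_k$ depends only on $k$ and
\[
d\mu=\delta\Big(\sum_j\Gamma_j-1\Big)\prod_jd\Gamma_j
\prod_{j<n}\frac{d\re L_j}{\dt^k(\Gamma_j\Gamma_{j+1})} .
\]
\end{theorem}

\begin{theorem}\label{t:2}
If $\kappa/n\to\infty$, then, locally uniformly in $\xi$,
\begin{equation}\label{lim}
\mathcal R_{n\kappa}(\xi)\to
c_k\mathcal V^2(\xi)\int_{\mathcal G}e^{i\pi\Tr\sigma\hat\xi}\,d\sigma .
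\end{equation}
\end{theorem}

These two statements give the main result.

\begin{theorem}\label{t:main}
Let $H$ be given by \eqref{H}, and let $k\ge1$ and $|E|<2$. If first
$W\to\infty$ and then $\beta/n\to\infty$, then, locally uniformly in $\xi$,
\begin{equation}\label{Un}
(N\rho(E))^{-k}R_k\Big(E+\frac{\xi_1}{N\rho(E)},\dots,
E+\frac{\xi_k}{N\rho(E)}\Big)\longrightarrow
\det\Big\{\frac{\sin\pi(\xi_a-\xi_b)}{\pi(\xi_a-\xi_b)}\Big\}_{a,b=1}^k .
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.4 of \cite{SS18} is the case $k=2$, $|E|<\sqrt2$, $n\to\infty$,
$\beta\ge Cn\log^2n$. There the limit is computed at distance $\varepsilon/N$
from the real axis, and $\varepsilon\to0$ is taken last. Here no regularization
is made: \eqref{Un} holds for the continuous version of $R_k$ itself. As in
\cite{SS18}, the order of limits matters, and we make no claim about a joint
limit in $W$ and $n$.
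\end{remark}

Section~\ref{s:2} gives an exact formula for $R_k$, from which
Theorem~\ref{t:1} is deduced in Section~\ref{s:3}. Section~\ref{s:4} derives
Theorem~\ref{t:main} from Theorems~\ref{t:1} and~\ref{t:2}. Section~\ref{s:5}
proves Theorem~\ref{t:2} using a deterministic estimate established in
Section~\ref{s:6}. Two standard identities are proved in the Appendix.

\subsection{Notation}
\begin{itemize}
\item For a square matrix, $\re X=(X+X^*)/2$ and $\im X=(X-X^*)/2i$.
\item Lebesgue measures and $\delta$-functions on spaces of matrices, and the
volume $d\sigma$ on $\mathcal G$, are those induced by $\|\cdot\|$. The real
dimension of $\mathcal G$ is $2k^2$ and its total volume is $|\mathcal G|$.
\item $\langle\cdot,\cdot\rangle_j$ is the real inner product of the norm
$\|\cdot\|_j$. We write $|L|=\sum_j\|L_j\|$, $\rho=\rho(E)$ and
$\hat\Lambda=\Lambda\oplus\Lambda$.
\item $\xi$ stays in a fixed compact set. Positive constants $c,C$ and the
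constants in $O(\cdot)$ may depend on $k$ and on this set. In
Sections~\ref{s:2} and~\ref{s:3}, where $W$ is large, they may also depend on
$n$, $\beta$ and $E$.
\end{itemize}

\section{Integral representation}\label{s:2}

Separate the first $k$ coordinates of every block from the other $W-k$:
\[
H=\begin{pmatrix}h&V^*\\V&H'\end{pmatrix}.
\]
The block tridiagonal matrices $h=(h_{jl})$, $V=(V_{jl})$ and $H'$ are
independent. Let $V_j$ be the $j$th block row of $V$. The density of $h$ is
\begin{equation}\label{Q}
e^{-\mathcal Q(h)}\prod_j(2\pi J_{jj})^{-k^2/2}\prod_{j<n}(\pi J_{j,j+1})^{-k^2},
\qquad \mathcal Q(h)=\sum_{|j-l|\le1}\frac{\|h_{jl}\|^2}{2J_{jl}} .
\end{equation}

Given $\Gamma=(\Gamma_j)$, write $\Gamma_j=g_j^*g_j$ with $g_j$ upper
triangular with positive diagonal. Let $g$ be the $nk\times k$ matrix with
blocks $g_j$, so that $g^*g=1$. Put $K_j=g_j^*h_{j,j+1}g_{j+1}$ and
$K_0=K_n=0$. The equation $hg=g\Lambda$ reads
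\begin{equation}\label{hjj}
g_j^*h_{jj}g_j=\Gamma_j\Lambda-K_j-K_{j-1}^* .
\end{equation}
It determines the blocks $h_{jj}$, and these are Hermitian exactly when
$K_j-K_j^*=\sum_{l\le j}(\Gamma_l\Lambda-\Lambda\Gamma_l)$ for all $j$. Under
the substitution
\begin{equation}\label{K}
K_j=\frac\beta W(U_j-sL_j),\qquad U_j=\frac E2(\Gamma_j+\Gamma_{j+1}),
\end{equation}
this condition becomes \eqref{I}. Thus $(\Gamma,L)$ parametrizes the pairs
$(g,h)$ with $hg=g\Lambda$. Set
\[
\tilde\Gamma_j=W\sum_lJ_{jl}\Gamma_l=\Gamma_j+\frac\beta W(\Delta\Gamma)_j,
\qquad \Pi=\prod_j\frac{\det\Gamma_j}{\det\tilde\Gamma_j}.
\]
Finally, let $X_1,\dots,X_n$ be centred jointly Gaussian Hermitian
$2k\times2k$ matrices, independent of $H$, with
$\E(X_j)_{ab}(X_l)_{b'a'}=J_{jl}\delta_{aa'}\delta_{bb'}$.

\begin{proposition}\label{p:rep}
There is a constant $c_k'$, depending only on $k$, such that
\begin{equation}\label{rep}
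\mathcal R_{Wn\beta}(\xi)=c_k'(N\rho)^{-k^2}\mathcal V^2(\xi)\,Q_W
\int\Pi^{W-k}e^{-\mathcal Q(h)}F\,d\mu .
\end{equation}
Here $Q_W=(1+o(1))\,e^{Nk}\,2^{-nk^2}(Ws/\pi)^{(n-1)k^2}$ does not depend on
$\xi$, and
\begin{equation}\label{F}
\begin{gathered}
F=\E\Big\{\dt'\mathcal A\,\prod_j\dt^{W-k}Y_j\ \Big|\ Vg=0\Big\},\\
Y_j=iX_j-\hat\Lambda,\qquad
\mathcal A=h\otimes1-1\otimes\hat\Lambda-\sum_jV_j^*V_j\otimes Y_j^{-1}.
\end{gathered}
\end{equation}
The expectation is over $V$ and $X$, and $\dt'\mathcal A$ is the determinant on
the quotient by the invariant subspace $\operatorname{Ran}g\otimes\CC^{2k}$.
\end{proposition}

\begin{proof}
We start from the Kac--Rice formula \eqref{KR}, an integral over $N\times k$
isometries $\Psi$ with blocks $\Psi_j$. The law of $H$ is invariant under block
diagonal unitary conjugation, so the integrand depends only on
$\Gamma_j=\Psi_j^*\Psi_j$. By \eqref{Wish} we may replace $d\Psi_j$ by
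$\gamma_W\dt^{W-k}\Gamma_j\,d\Gamma_j$ and take $\Psi=\binom g0$. The condition
$H\Psi=\Psi\Lambda$ splits into the independent conditions $Vg=0$ and
$hg=g\Lambda$.

The $W-k$ rows of $V_jg$ are independent Gaussian vectors with covariance
$\tilde\Gamma_j/W$. So the density of $Vg$ at $0$ is
$\prod_j\dt^{-(W-k)}(\pi\tilde\Gamma_j/W)$.

Next put $y=hg$ and $z_j=g_j^*y_j=g_j^*h_{jj}g_j+K_j+K_{j-1}^*$. The maps
$y_j\mapsto z_j$ and $h_{jj}\mapsto\re z_j$ both have Jacobian $\dt^k\Gamma_j$,
and $h_{j,j+1}\mapsto K_j$ has Jacobian $\dt^k(\Gamma_j\Gamma_{j+1})$. Since
$\im z_j=\im K_j-\im K_{j-1}$, the pair $(y,\re K)$ is a system of linear
coordinates for $h$, and
\[
dh=\delta(\im g^*y)\,dy\prod_{j<n}
\frac{d\re K_j}{\dt^k(\Gamma_j\Gamma_{j+1})},\qquad
d\re K_j=(\beta s/W)^{k^2}d\re L_j .
\]
Setting $y=g\Lambda$ and using \eqref{Q}, we obtain \eqref{rep} with
\[
Q_W=\Big(\frac{Ws}\pi\Big)^{(n-1)k^2}
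\prod_j\gamma_W\Big(\frac W\pi\Big)^{k(W-k)}(2\pi J_{jj})^{-k^2/2}
\]
and $F=\E\{\det(H_\perp\otimes1-1\otimes\hat\Lambda)\mid h,\ Vg=0\}$, where
$H_\perp$ is the restriction of $H$ to $(\operatorname{Ran}\Psi)^\perp$. The
asymptotics of $Q_W$ follows from \eqref{Wish}. By Proposition~\ref{p:dual} we
may replace $H'\otimes1$ in $F$ by $\bigoplus_j1_{W-k}\otimes iX_j$. The Schur
complement formula then gives \eqref{F}.
\end{proof}

\section{Derivation of the sigma-model approximation}\label{s:3}

We pass to the limit in \eqref{rep} by dominated convergence. Let
$t=1+\max_{|j-l|=1}\Tr\Gamma_j^{-1}\Gamma_l$, with $t=1$ if $n=1$. Neighbours
satisfy $\Gamma_l\le t\Gamma_j$, and $\sum\Gamma_l=1$. Hence
\begin{equation}\label{t}
1\le\Gamma_j^{-1}\le nt^n .
\end{equation}

\begin{lemma}\label{l:F}
Define $F_W$ by
$F=(Ws/4\pi)^{nk^2}(\beta s/W)^{2(n-1)k^2}e^{N(\Tr\Lambda^2/2-k)}F_W$. Then
$|F_W|\le C(t+|L|)^C$, and
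\[
F_W\to\int\exp\Big\{-\frac\kappa2\sum_{j<n}\|\sigma_{j+1}-\sigma_j\|^2
+\frac{i\pi}n\sum_j\Tr\sigma_j\hat\xi\Big\}\dt'M\prod_jd\sigma_j .
\]
\end{lemma}

\begin{proof}
Let $G=\diag(g_1,\dots,g_n)\otimes1$ and $M_W=(W/\beta s)G^{-1}\mathcal AG$.
Since $G$ maps the constant sequences onto
$\operatorname{Ran}g\otimes\CC^{2k}$, we have
$\dt'\mathcal A=(\beta s/W)^{2(n-1)k^2}\dt'M_W$. By \eqref{hjj} and $Vg=0$,
\begin{align*}
g_j^{-1}\sum_lh_{jl}g_lf_l&=\Gamma_j^{-1}\big(K_j(f_{j+1}-f_j)
+K_{j-1}^*(f_{j-1}-f_j)\big)+\Lambda f_j,\\
\sum_lV_{jl}g_lf_l&=\sum_{|l-j|=1}V_{jl}g_l(f_l-f_j).
\end{align*}
The rows of $(WV_{jl}g_l)_{|l-j|=1}$ are i.i.d.\ centred Gaussian vectors.
Before conditioning their covariance is $\beta\bigoplus_l\Gamma_l\le\beta$.
Conditioning subtracts from it the non-negative matrix with blocks
$\beta^2W^{-1}\Gamma_l\tilde\Gamma_j^{-1}\Gamma_{l'}$. By the law of large
numbers,
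\[
W(V_{jl}g_l)^*V_{jl'}g_{l'}\to\beta\delta_{ll'}\Gamma_l,\qquad l,l'=j\pm1,
\]
in every $L^p$, and all moments are bounded uniformly in $\Gamma$. So the
average $\E_V\dt'M_W$ is a polynomial of bounded degree in the entries of the
$Y_j^{-1}$, whose coefficients converge and are bounded by $C(t+|L|)^C$. At
$-Y_j^{-1}=E/2+is\sigma_j$ the terms containing $E/2$ cancel the terms $U_j$ of
\eqref{K}, and the limit is $\dt'M$.

It remains to average over $X$. The expression in braces in \eqref{F} is a
polynomial in $X$, so we may shift $X_j\to X_j-i(\hat\Lambda-E/2)$. Then
$Y_j=iX_j-E/2$. The rows of $J^{-1}$ sum to $W$, and we get
\[
F=(1+o(1))\Big(\frac W{2\pi}\Big)^{2nk^2}e^{N(\Tr\Lambda^2/2-k)}
\int\Theta(X)\,\E_V\dt'\mathcal A\,\prod_j\dt^W\phi(X_j)\,dX_j,
\]
where the $o(1)$ does not depend on $(\Gamma,L)$, and
\begin{align*}
\phi(x)&=(ix-E/2)\,e^{(s^2-x^2+iEx)/2},\\
\Theta(X)&=\exp\Big\{-\frac12\sum_{j,l}(J^{-1}-W)_{jl}\Tr X_jX_l
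+\frac i{n\rho}\sum_j\Tr X_j\hat\xi\Big\}\prod_j\dt^{-k}Y_j .
\end{align*}
Note that $0\le J^{-1}-W\to-\beta\Delta$. For real $x$ we have
$|\phi(x)|^2=ue^{1-u}$ with $u=x^2+E^2/4$. Hence $|\phi|\le1$, with equality
only at $x=\pm s$, and there
\[
\phi(s)\phi(-s)=1,\qquad\phi'(\pm s)=0,\qquad
-(\log\phi)''(\pm s)=2s(s\mp iE/2).
\]
So $|\det\phi(X)|$ is maximal on the unitary orbits of the matrices
$s1_p\oplus(-s1_{2k-p})$, $0\le p\le2k$. The normal space at such a matrix
consists of the block diagonal Hermitian matrices, and along it the maximum is
non-degenerate. Its dimension $p^2+(2k-p)^2$ exceeds $2k^2$ unless $p=k$. Thus
only the orbit $X=s\sigma$, $\sigma\in\mathcal G$, contributes at leading
order. Its volume element is $s^{2k^2}d\sigma$, and the Gaussian integral over
the normal space equals $(\pi/Ws)^{k^2}$.

By Laplace's method, for fixed $r$ the complex measures
$W^{k^2}\dt^{W-r}\phi(X)\,dX$ therefore have bounded total variation,
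concentrate on this orbit, and converge to $(\pi s)^{k^2}d\sigma$. If $r$ is
large enough, the rest of the integrand,
$\Theta\,\E_V\dt'M_W\prod_j\dt^r\phi(X_j)$, is bounded by $C(t+|L|)^C$ for all
$X$, and it converges uniformly near the orbit. On the orbit $\det Y_j=1$ and
$-Y_j^{-1}=E/2+is\sigma_j$. Both assertions follow.
\end{proof}

\begin{lemma}\label{l:weight}
The weight $\mathcal E_W=\Pi^{W-k}\exp\{N\Tr\Lambda^2/2-\mathcal Q(h)\}$
satisfies
\[
\mathcal E_W\to\exp\Big\{-\kappa\sum_{j<n}
\big(\|\Gamma_{j+1}-\Gamma_j\|_j^2+\|L_j\|_j^2\big)\Big\}.
\]
Moreover, for every $p$ we have $\mathcal E_W\le C_p(t+|L|)^{-p}$ once
$W\ge W_0(p)$.
\end{lemma}

\begin{proof}
We have $\sum_j\Tr\Gamma_j^{-1}(\Delta\Gamma)_j
=\sum_{j<n}\|\Gamma_{j+1}-\Gamma_j\|_j^2$ and
$\tilde\Gamma_j\ge(1-\frac{2\beta}W)(\Gamma_j+\frac\beta W\sum_{|l-j|=1}\Gamma_l)$.
Hence
\begin{equation}\label{Pi}
\Pi^{W-k}\to e^{-\beta\sum\|\Gamma_{j+1}-\Gamma_j\|_j^2},\qquad
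\Pi\le\frac{1+C/W}{1+\beta(t-1)/W}.
\end{equation}
The off-diagonal blocks of $h$ contribute $\beta\sum\|U_j-sL_j\|_j^2$ to
$\mathcal Q$. For the diagonal blocks, \eqref{hjj} gives
$W\|h_{jj}-E\|\le Ct^C(1+|L|)$ and
\[
EW\sum_j\Tr(h_{jj}-E)=E\Tr\xi/\rho-2\beta\sum_{j<n}\langle U_j-sL_j,U_j\rangle_j .
\]
Also $J_{jj}^{-1}=W-\beta\Delta_{jj}+O(1/W)$ and
$\|U_j\|_j^2=kE^2+\frac{E^2}4\|\Gamma_{j+1}-\Gamma_j\|_j^2$. Expanding
$\|h_{jj}\|^2$ around $h_{jj}=E$, we find
\begin{multline*}
\mathcal Q(h)-\frac N2\Tr\Lambda^2=\sum_{j<n}\Big(\kappa\|L_j\|_j^2
-\frac{\beta E^2}4\|\Gamma_{j+1}-\Gamma_j\|_j^2\Big)\\
+\sum_j\frac{\|h_{jj}-E\|^2}{2J_{jj}}+O\Big(\frac{t^C(1+|L|)}W\Big).
\end{multline*}
The second sum is non-negative and tends to $0$. Together with \eqref{Pi}, this
gives the limit and also the bound $\mathcal E_W\le\exp\{Ct^C-c|L|^2\}$. That
bound is sufficient when $c|L|^2\ge2Ct^C$. In the opposite case $t+|L|$ is
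bounded by a polynomial in $t$, so it remains to prove
$\mathcal E_W\le C_pt^{-p}$.

Write $\tilde\Gamma_j=\tilde g_j^*\tilde g_j$ with $\tilde g_j$ upper
triangular with positive diagonal. Let $\theta_{ja}$ be the diagonal entries of
$\tilde g_j^{-1}g_j$. Then $\Pi=\prod\theta_{ja}^2$, and $\theta_{ja}\le1+C/W$
because $\Gamma_j\le(1+C/W)\tilde\Gamma_j$. For real diagonal matrices
$d_j=\diag(d_{ja})$ consider the linear functional
\[
\zeta(h)=\sum_j\Tr\tilde g_j^{-1}d_j(hg)_j .
\]
If $hg=g\Lambda$, then $\zeta(h)=\sum d_{ja}\theta_{ja}\lambda_a$ by
triangularity. Under the unconditioned law \eqref{Q} we have, using $J\le1/W$
as a quadratic form,
\[
\E|\zeta|^2=\sum_{j,l}J_{jl}\|g_l\tilde g_j^{-1}d_j\|^2
=\sum_{j,a}\frac{d_{ja}^2}W,\qquad
\E\zeta^2=\sum_{j,l,a}J_{jl}d_{ja}\theta_{ja}d_{la}\theta_{la}
\le\sum_{j,a}\frac{d_{ja}^2\theta_{ja}^2}W .
\]
Completing the square shows that
$\mathcal Q(h)\ge\re\zeta(h)-\frac12\E(\re\zeta)^2$ for every $h$. Therefore
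\begin{align*}
\mathcal Q(h)&\ge\sup_d\sum_{j,a}\Big(d_{ja}\theta_{ja}\lambda_a
-\frac{d_{ja}^2(1+\theta_{ja}^2)}{4W}\Big)
=\frac W2\sum_{j,a}\lambda_a^2(1+\tanh\log\theta_{ja})\\
&\ge\frac N2\Tr\Lambda^2+\frac W4\max_a\lambda_a^2\,\log\Pi-C .
\end{align*}
In the last step we used $\tanh x\ge-|x|$ and
$|\log\theta_{ja}|\le-\log\theta_{ja}+C/W$. Since $1-\lambda_a^2/4\to s^2>0$,
\eqref{Pi} now yields
$\mathcal E_W\le C(1+\beta(t-1)/W)^{-s^2W/2}$. The right side decreases in $W$,
so it is at most $C_pt^{-p}$ for $W\ge2p/s^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
The matrices $\Gamma_j$ range over a bounded set. So by \eqref{t} the function
$(t+|\re L|)^{-p}$ is $\mu$-integrable for large $p$, and by the two lemmas a
multiple of it dominates $\mathcal E_WF_W$. In particular, \eqref{rep} is
continuous in $\xi$ for large $W$. The constants combine to
\[
\frac{2^{-nk^2}}{(N\rho)^{k^2}}\Big(\frac{Ws}\pi\Big)^{(n-1)k^2}
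\Big(\frac{Ws}{4\pi}\Big)^{nk^2}\Big(\frac{\beta s}W\Big)^{2(n-1)k^2}
=\frac1{(8n)^{k^2}}\Big(\frac{\kappa^2}{8\pi^2}\Big)^{(n-1)k^2},
\]
which gives \eqref{sigma} with $c_k=8^{-k^2}c_k'$. The argument applies equally
along any sequence $\xi_W\to\xi$, so the convergence is locally uniform.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:4}

For $n=1$, $H$ is a GUE matrix with entries of variance $1/N$. For this
ensemble it is classical that \eqref{Un} holds as $N\to\infty$, for every $k$
and $|E|<2$, locally uniformly in $\xi$; see \cite[Chapter 5]{PS}. By
Theorem~\ref{t:1} with $n=1$, the same limit equals the right side of
\eqref{lim}. So the right sides of \eqref{lim} and \eqref{Un} coincide, and
Theorem~\ref{t:main} follows from Theorems~\ref{t:1} and~\ref{t:2}. \qed

\section{Proof of Theorem \ref{t:2}}\label{s:5}

In this section and the next, $n\ge2$ and $\kappa/n$ is large. Constants do not
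depend on $n$ or $\kappa$.

\subsection{Representation of $\mathcal R_{n\kappa}$ by a random walk}

Let $B_j$ be the solution of $B_j-B_j^*=I_j$ with the smallest norm
$b_j=\|B_j\|_j$. Then $A_j=L_j-B_j$ is an unconstrained Hermitian matrix, and
$\langle A_j,B_j\rangle_j=0$. Thus
\[
S_j=T_j+b_j^2,\qquad
T_j=\|\Gamma_{j+1}-\Gamma_j\|_j^2+\|A_j\|_j^2
+\tfrac12\|\sigma_{j+1}-\sigma_j\|^2 .
\]
By a \emph{change of frame} we mean the map $X\mapsto a^*Xa$, with one
$a\in GL(k,\CC)$, applied to all of $\Gamma_j,A_j,B_j,L_j,I_j$. It preserves
$T_j$ and $b_j$.

Consider the Markov chain which, given $(\Gamma_j,\sigma_j)$, draws
$(A_j,\Gamma_{j+1},\sigma_{j+1})$ from the law
\begin{equation}\label{step}
Z_\kappa^{-1}e^{-\kappa T_j}\,\frac{dA_j}{\dt^{k/2}(\Gamma_j\Gamma_{j+1})}\,
\frac{d\Gamma_{j+1}}{\dt^k\Gamma_{j+1}}\,d\sigma_{j+1}.
\end{equation}
This kernel is invariant under changes of frame and under unitary conjugation
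of the $\sigma$'s. Hence the normalization $Z_\kappa$ is a constant and the
$T_j$ are i.i.d. At $\Gamma_j=1$, $\Gamma_{j+1}=\Gamma$ we have
\[
T_j=\Tr(\Gamma+\Gamma^{-1}-2)+\Tr A_j\Gamma^{-1}A_j
+\tfrac12\|\sigma_{j+1}-\sigma_j\|^2 .
\]
This function is proper and has a single, non-degenerate, zero. Also
$Z_1<\infty$, as one sees by integrating over $A_j$ first. Laplace's method
gives $Z_\kappa=(2\pi^2/\kappa^2)^{k^2}(1+O(1/\kappa))$. Since
$\E e^{xT_j}=Z_{\kappa-x}/Z_\kappa$, the sum $T=\sum_{j<n}T_j$ satisfies
\begin{equation}\label{T}
\E e^{\kappa T_j/2}\le C,\qquad \E e^{\kappa T/2}\le C^n,\qquad
\E e^{xT}\to1\quad\text{for each fixed }x .
\end{equation}

Multiply the kernels \eqref{step}, $j<n$, by
$\delta(\sum\Gamma_j-1)\dt^{-k}\Gamma_1\,d\Gamma_1\,d\sigma_1/|\mathcal G|$,
and call the resulting measure $\Pb$. \emph{Then $\Pb$ is a probability
measure, and frame-invariant functions of $(\Gamma,A,\sigma)$ have the same law
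under $\Pb$ as for the chain started from $\Gamma_1=1$ and a uniform
$\sigma_1$.} Indeed, $\dt^{-k}\Gamma_1\,d\Gamma_1$ is the image of a Haar
measure $da$ on $GL(k,\CC)$ under $a\mapsto a^*a$. The chain started from
$a^*a$ is a change of frame of the chain started from $1$. If $\Sigma$ is the
sum of the $\Gamma_j$ in the latter chain, then by invariance of $da$
\[
\int\delta(a^*\Sigma a-1)\,da=\int\delta(a^*a-1)\,da=1 .
\]

With $\E$ the expectation under $\Pb$, formula \eqref{sigma} becomes
\begin{align}\label{RW}
\mathcal R_{n\kappa}(\xi)&=e^{O(n/\kappa)}c_k|\mathcal G|\,\mathcal V^2(\xi)\,
\E\Big\{\Phi\exp\Big(\frac{i\pi}n\sum_j\Tr\sigma_j\hat\xi\Big)\Big\},\\
\label{Phi}
\Phi&=4^{-(n-1)k^2}n^{-k^2}\dt^{k/2}(\Gamma_1\Gamma_n)\,
e^{-\kappa\sum b_j^2}\,\dt'M .
\end{align}

\begin{lemma}\label{l:walk}
We have $\E\|\sigma_j-\sigma_1\|^2\le Cn/\kappa$. For each $\varepsilon>0$ there
is $c_\varepsilon>0$ such that, for large $\kappa/n$,
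\[
\Pb\Big\{\max_j\|\Gamma_1^{-1/2}\Gamma_j\Gamma_1^{-1/2}-1\|>\varepsilon\Big\}
\le Ce^{-c_\varepsilon\kappa/n}.
\]
\end{lemma}

\begin{proof}
We may use the chain started from $\Gamma_1=1$. The conditional mean of
$\sigma_{j+1}$ is traceless and commutes with every unitary matrix that
commutes with $\sigma_j$. So it equals $\vartheta\sigma_j$, where
$4k(1-\vartheta)=\E\|\sigma_{j+1}-\sigma_j\|^2\le C/\kappa$ by \eqref{T}. Thus
$\E\|\sigma_j-\sigma_1\|^2=4k(1-\vartheta^{j-1})\le Cn/\kappa$.

Fix $v\in\CC^k\setminus\{0\}$. By invariance, the increments $\eta_j$ of
$\log v^*\Gamma_jv$ are i.i.d. They vanish at the zero of $T_j$, so Laplace's
method gives $\E\eta_j=O(1/\kappa)$. Moreover $\eta_j^2\le T_j$, because
$\log^2x\le x+x^{-1}-2$. By \eqref{T} they are sub-Gaussian:
$\E e^{x(\eta_j-\E\eta_j)}\le e^{Cx^2/\kappa}$ for all real $x$. Doob's
inequality gives
$\Pb\{\max_{j<n}|\eta_1+\dots+\eta_j|>\varepsilon\}
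\le2e^{-c\varepsilon^2\kappa/n}$. By polarization, a fixed finite set of vectors
$v$ controls all entries of $\Gamma_j$.
\end{proof}

\subsection{Convergence of the weight $\Phi$}

Since $\sigma_1$ is uniform, \eqref{RW} and Lemma~\ref{l:walk} reduce
Theorem~\ref{t:2} to the relation $\E|\Phi-1|\to0$, uniformly in $\xi$.

Let $\tau_0=1$, and let $\tau_{r+1}$ be the first $j>\tau_r$ at which
$\frac12\Gamma_{\tau_r}\le\Gamma_j\le2\Gamma_{\tau_r}$ fails. Let $m$ be the
largest $r$ with $\tau_r\le n$. Lemma~\ref{l:walk} and the strong Markov
property of the chain give
\begin{equation}\label{m}
\Pb\{m\ge r\}\le(Ce^{-c\kappa/n})^r .
\end{equation}
If $m=0$, then $\sum\Gamma_j=1$ and \eqref{I} imply
\begin{equation}\label{m0}
1/4\le n\Gamma_j\le4,\qquad b_j\le\|I_j/2\|_j\le C/\kappa .
\end{equation}

\begin{proposition}\label{p:det}
There is $\varepsilon_0>0$, depending only on $k$, such that:
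\begin{itemize}
\item[(a)] if $\max S_j>\varepsilon_0$, then
$|\Phi|\le C^ne^{-\kappa\varepsilon_0/3}e^{\kappa T/2}$;
\item[(b)] if $\max S_j\le\varepsilon_0$, then
$|\Phi|\le C^{m+1}(\kappa/n)^{k^2}e^{CT}$;
\item[(c)] if $\max S_j\le\varepsilon_0$ and $m=0$, then
$\Phi=\dt^{-k/2}(n^2\Gamma_1\Gamma_n)\,e^{O(T+n/\kappa)}$.
\end{itemize}
\end{proposition}

Assume this for now. By \eqref{T} and Lemma~\ref{l:walk}, $T\to0$ and
$\max_j\|n\Gamma_j-1\|\to0$ in probability. In view of \eqref{m} and
\eqref{m0}, the event in (c) has probability tending to $1$. On this event
$\Phi\to1$ in probability, and $|\Phi|\le Ce^{CT}$ is bounded in $L^2$. The
complement contributes to $\E|\Phi|$ at most
\[
C^ne^{-\kappa\varepsilon_0/3}
+C(\kappa/n)^{k^2}\Big(\sum_{r\ge1}(Ce^{-c\kappa/n})^r\Big)^{1/2}\to0,
\]
by (a), (b), \eqref{T}, \eqref{m} and the Cauchy--Schwarz inequality. Hence
$\E|\Phi-1|\to0$. \qed

\section{Proof of Proposition \ref{p:det}}\label{s:6}

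A $k\times k$ matrix $X$ acting on $\CC^k\otimes\CC^{2k}$ stands for
$X\otimes1$. Put $I_0=I_n=0$, $S_0=S_n=0$, and
\[
\Omega_z=\Omega+z,\qquad |z|\le r_0:=\frac{1+2\pi\max_a|\xi_a|}{n\kappa}.
\]

We first bound $\Omega_z$ in the frames attached to the $\Gamma_j$. For
$0\le j<l\le n$ let $\Sigma=\Gamma_{j+1}+\dots+\Gamma_l$ and
$X=\Sigma^{1/2}\xi\Sigma^{-1/2}$. Since $\Tr X^2=\|\xi\|^2$, we have
$\|X\|^2=\|\xi\|^2+\frac12\|X-X^*\|^2$. By \eqref{I},
$\frac\pi{n\kappa}(X-X^*)=\Sigma^{-1/2}(I_j-I_l)\Sigma^{-1/2}$. Hence
\begin{equation}\label{Om}
\|\Sigma^{1/2}\Omega_z\Sigma^{-1/2}\|\le
\frac C{n\kappa}+C\|\Sigma^{-1/2}(I_l-I_j)\Sigma^{-1/2}\| .
\end{equation}
Take $\Sigma=\Gamma_j$ and note that
$\Tr(\Gamma_j^{-1}\Gamma_{j+1}+\Gamma_{j+1}^{-1}\Gamma_j)\le2k+S_j$. This gives
\begin{equation}\label{om}
\omega_j^2:=\|\Gamma_j^{1/2}\Omega_z\Gamma_j^{-1/2}\|\le C(1+S_{j-1}+S_j).
\end{equation}

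\medskip\noindent\textit{Proof of (a).}
Let $\tilde M=\diag(\Gamma_j^{1/2})\,M\diag(\Gamma_j^{-1/2})$. By \eqref{M} and
\eqref{om}, its $j$th block row has norm at most $C(1+S_{j-1}+S_j)$. Now
$\dt'M$ is a product of some of the eigenvalues of $\tilde M$. Weyl's
inequality between eigenvalues and singular values, followed by Hadamard's
inequality, gives
\[
|\dt'M|^2\le\det(1+\tilde M\tilde M^*)\le C^ne^{C\sum S_j}.
\]
Since $\Gamma_j\le1$ and $\kappa\sum b_j^2\ge\frac\kappa2(\sum S_j-T)$, we get
$|\Phi|\le C^n\exp\{(C-\frac\kappa2)\sum S_j+\frac\kappa2T\}$. This implies (a).

\medskip\noindent\textit{A recursion for the determinant.}
From now on $S_j\le\varepsilon_0$ for all $j$. We take $\varepsilon_0$ so small
that $\frac23\Gamma_j\le\Gamma_{j+1}\le\frac32\Gamma_j$. The quantity
\[
w_j=\det\big(\tfrac12\Gamma_j^{-1/2}D_j^+\Gamma_{j+1}^{-1/2}\big)
\]
does not depend on the frame. In a frame with $\Gamma_j=1$ the matrix under the
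determinant is
\[
(1\otimes i\sigma_j)\Big(1-\tfrac i2L_j\otimes\sigma_j
+\tfrac12\,1\otimes\sigma_j(\sigma_{j+1}-\sigma_j)+O(S_j)\Big).
\]
We have $\det(i\sigma_j)=1$, $\Tr\sigma_j=0$ and
$\Tr\sigma_j(\sigma_{j+1}-\sigma_j)=-\frac12\|\sigma_{j+1}-\sigma_j\|^2$. So for
small $\varepsilon_0$ this matrix has a bounded inverse, and
$w_j=e^{O(S_j)}$.

We compute $\det(M+z)$ by solving an initial value problem, as in the
Gelfand--Yaglom formula. Define $2k^2\times2k^2$ matrices by
$f_1=\Gamma_1^{-1/2}$, $u_1=\Gamma_1\Omega_zf_1$ and
\begin{equation}\label{rec}
f_{j+1}=f_j+(D_j^+)^{-1}u_j,\qquad
u_{j+1}=u_j-I_j(D_j^+)^{-1}u_j+\Gamma_{j+1}\Omega_zf_{j+1}.
\end{equation}
Then $(M+z)f=(0,\dots,0,\Gamma_n^{-1}u_n)$. Putting this column in place of the
first block column of $M+z$ multiplies the determinant by $\det f_1$. After it
is moved to the last position the matrix is block triangular. No signs appear,
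because the blocks have even size. Therefore
\[
\det(M+z)=4^{(n-1)k^2}\det(\Gamma_n^{-1/2}u_n)\prod_{j<n}w_j .
\]
On the other hand $\det(M+z)=\det\Omega_z\cdot\dt'(M+z)$, and $\dt'(M+z)$ is a
polynomial in $z$. By Cauchy's formula and \eqref{Phi},
\begin{equation}\label{Cauchy}
\Phi=e^{-\kappa\sum b_j^2+O(\sum S_j)}\,\dt^{k/2}(n^2\Gamma_1\Gamma_n)
\oint_{|z|=r_0}\frac{\det(\Gamma_n^{-1/2}u_n)}{\det(n\Omega_z)}\,
\frac{dz}{2\pi iz}.
\end{equation}
On the contour, $n\Omega_z$ is a diagonal matrix whose diagonal entries have
moduli between $1/\kappa$ and $C/\kappa$.

\medskip\noindent\textit{Proof of (b).}
Put $y_j=\omega_j\|\Gamma_j^{1/2}f_j\|+\|\Gamma_j^{-1/2}u_j\|$. Extend changes
of frame by $\Omega_z\mapsto a^{-1}\Omega_za$, $f_j\mapsto a^{-1}f_j$ and
$u_j\mapsto a^*u_j$. They then preserve $\omega_j$, $y_j$, \eqref{Om} and
\eqref{rec}.

Consider an interval from $p=\tau_r$ to $q=\min(\tau_{r+1},n)$, of length
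$\ell=q-p\ge1$. Put $\bar b=\sum_{p\le j<q}b_j$ and choose a frame with
$\Gamma_p=1$. In this frame $\|\Omega_z\|=\omega_p^2$, and
$\frac13\le\Gamma_j\le3$ for $p\le j\le q$. So on this interval $y_j$ is
comparable to $\tilde y_j=\omega_p\|f_j\|+\|u_j\|$. For $p\le j<q$ we also have
$\|I_j\|\le Cb_j$ and $\|(D_j^+)^{-1}\|\le C$, and \eqref{rec} gives
\[
\tilde y_{j+1}\le(1+C\omega_p)(1+C\omega_p+Cb_j)\,\tilde y_j .
\]
For $p\le j<l<q$, \eqref{Om} gives
$(l-j)\,\omega_p^2\le C\big(\frac{l-j}{n\kappa}+b_j+b_l\big)$. Summing over all
such pairs, we obtain
\[
\ell^2\omega_p^2\le C(1+\bar b)
\]
for $\ell\ge2$. For $\ell=1$ the same bound follows from \eqref{om}. Hence
$\ell\omega_p\le C(1+\bar b)$, and
\begin{equation}\label{y}
y_j\le Ce^{C\bar b}\,y_p,\qquad p\le j\le q .
\end{equation}
There are at most $m+1$ intervals, so $y_n\le C^{m+1}e^{C\sum b_j}y_1$.

In the original frame $\sum\Gamma_j=1$, whence
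$9^{-m-1}\le n\Gamma_j\le9^{m+1}$. It follows that
$y_1\le C(\omega_1+\omega_1^2)\le C^{m+1}(n\kappa)^{-1/2}$. Using
$|\det(\Gamma_n^{-1/2}u_n)|\le y_n^{2k^2}$ in \eqref{Cauchy}, we get
\[
|\Phi|\le C^{m+1}(\kappa/n)^{k^2}
\exp\Big\{CT+\sum_{j<n}\big(Cb_j+Cb_j^2-\kappa b_j^2\big)\Big\}.
\]
Each term of the last sum is at most $C/\kappa$. This proves (b).

\medskip\noindent\textit{Proof of (c).}
Use the frame $a=\sqrt n$, which leaves $\Omega_z$ unchanged. In it
$\sum\Gamma_j=n$. By \eqref{m0}, the matrices $\Gamma_j^{\pm1}$ and
$(D_j^+)^{-1}$ are bounded, $I_j=O(1/\kappa)$, and all $\omega_j$ are comparable
to $(n\kappa)^{-1/2}$. So \eqref{y} gives $f_j=O(1)$. The second equation in
\eqref{rec} then gives $u_j=O(1/\kappa)$, and the first gives
$f_j=f_1+O(n/\kappa)$. Summing the second equation over $j$, we find
\[
u_n=n\Omega_zf_1+O(n/\kappa^2)=n\Omega_z\big(1+O(n/\kappa)\big)f_1 .
\]
In terms of the original $\Gamma_j$, the ratio of determinants in
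\eqref{Cauchy} is therefore $\dt^{-k}(n^2\Gamma_1\Gamma_n)(1+O(n/\kappa))$.
Finally, $\kappa\sum b_j^2=O(n/\kappa)$ by \eqref{m0}. This proves (c). \qed

\section{Appendix}

\subsection{The Kac--Rice formula}

We use two classical changes of variables. By Weyl's integration formula
\cite{PS}, the measure $\prod_xdH_{xx}\prod_{x<y}d^2H_{xy}$ on Hermitian
$p\times p$ matrices is the image of
$(v_p/p!)\,\mathcal V^2(\lambda)\,d\lambda\,dU$ under
$(\lambda,U)\mapsto U\diag(\lambda)U^*$. Here $dU$ is the Haar probability
measure on $U(p)$ and $v_p=\prod_{i=0}^{p-1}\pi^i/i!$. By the Wishart formula
\cite{F02}, for $p\ge k$ the image of Lebesgue measure on $\CC^{p\times k}$
under $\Psi\mapsto\Gamma=\Psi^*\Psi$ is
\begin{equation}\label{Wish}
\gamma_p\dt^{p-k}\Gamma\,d\Gamma,\qquad
\gamma_p=\frac{\pi^{pk}(2\pi)^{-k(k-1)/2}}{\prod_{a=1}^k(p-a)!}
\sim\Big(\frac{\pi e}p\Big)^{pk}\Big(\frac p{2\pi}\Big)^{k^2/2}
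\quad(p\to\infty).
\end{equation}

\begin{proposition}\label{p:KR}
Let $W>\max(2k,4\beta)$. For an $N\times k$ isometry $\Psi$ whose blocks
$\Psi_j$ have rank $k$, let $p_\Psi$ be the density of $H\Psi$ with respect to
$\delta(\im\Psi^*Y)\,dY$. Then, with $c_k'$ depending only on $k$,
\begin{equation}\label{KR}
R_k(\lambda)=c_k'\mathcal V^2(\lambda)\int p_\Psi(\Psi\Lambda)\,
\E\Big\{\prod_{a=1}^k\dt^2(H_\perp-\lambda_a)\,\Big|\,H\Psi=\Psi\Lambda\Big\}\,
\delta(\Psi^*\Psi-1)\,d\Psi .
\end{equation}
\end{proposition}

\begin{proof}
First add to $H$ an independent GUE matrix multiplied by $\varepsilon>0$, so
that the sum has a density. Apply Weyl's formula with $p=N$ and fix $k$
eigenvalues and their eigenvectors $\Psi$. Then apply it backwards with $p=N-k$
to assemble the other eigenvalues and eigenvectors into $H_\perp$. The part of
the squared Vandermonde determinant that is left over is
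$\mathcal V^2(\lambda)\prod_a\dt^2(H_\perp-\lambda_a)$. This gives \eqref{KR},
with $c_k'\delta(\Psi^*\Psi-1)\,d\Psi$ replaced by $v_N/v_{N-k}$ times the
uniform law of $\Psi$. The measure $\delta(\Psi^*\Psi-1)\,d\Psi$ has total mass
$\gamma_N$, and $v_N/(v_{N-k}\gamma_N)$ depends only on $k$.

The identity remains true if each $k$-tuple is counted with a weight which is a
continuous function of $\lambda$ and of the numbers $\det\Psi_j^*\Psi_j$,
compactly supported in $\mathbb R^k\times(0,\infty)^n$. On the support of such
a weight, the Gaussian vector $H\Psi$ is non-degenerate also for
$\varepsilon=0$; its density was computed in Section~\ref{s:2}. So we may let
$\varepsilon\to0$ and then remove the cutoff in $\det\Psi_j^*\Psi_j$ by monotone
convergence. For these two steps we need that, almost surely, $H$ has simple
spectrum and any $k$ of its eigenvectors are linearly independent on every
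block.

To see this, take the product of $\det\Psi_j^*\Psi_j$ over all $j$ and all
$k$-tuples of eigenvectors, and multiply it by a high power of the
discriminant. The spectral projections are
$\prod_{b\ne a}(H-\lambda_b)/(\lambda_a-\lambda_b)$ and the product is symmetric
in the eigenvalues, so the result is a polynomial in the entries of $H$. It
suffices to show that it does not vanish at some block tridiagonal matrix.

Take a tridiagonal matrix with non-zero off-diagonal entries. Its spectrum is
simple, and no eigenvector vanishes at two consecutive sites. Suppose that a
combination $\sum_{a\le k}x_a\psi_a$ of eigenvectors vanishes on $2k$
consecutive sites. Applying $\prod_{b\le k,\,b\ne a}(H-\lambda_b)$, we see that
$x_a\psi_a$ vanishes at two consecutive sites. Hence $x_a=0$ for every $a$.
\end{proof}

\subsection{Duality for determinants}

The following form of the duality of \cite{BH} is usually derived by Grassmann
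integration. The matrices $H'$ and $X_j$ are those of Section~\ref{s:2}.

\begin{proposition}\label{p:dual}
Let a fixed square matrix have a diagonal block acting on
$\CC^{n(W-k)}\otimes\CC^{2k}$. Adding $H'\otimes1$ to this block gives the same
expected determinant as adding $\bigoplus_j1_{W-k}\otimes iX_j$.
\end{proposition}

\begin{proof}
Let $\partial_{xa,yb}$ be the derivative with respect to the entry $(xa,yb)$ of
the block, and write $J_{xy}=J_{jl}$ for $x$ in block $j$ and $y$ in block $l$.
By Wick's formula the two expectations are $e^{\mathcal D_1}\det$ and
$e^{\mathcal D_2}\det$, where
\[
\mathcal D_1=\frac12\sum_{x,y,a,b}J_{xy}\,\partial_{xa,ya}\partial_{yb,xb},
\qquad
\mathcal D_2=-\frac12\sum_{x,y,a,b}J_{xy}\,\partial_{xa,xb}\partial_{yb,ya}.
\]
A second derivative of the determinant changes sign when its two column indices
are exchanged. Hence $(\mathcal D_1-\mathcal D_2)\det=0$. The two operators
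commute, so $e^{\mathcal D_1}\det=e^{\mathcal D_2}\det$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} E.~Br\'ezin, S.~Hikami, Characteristic polynomials of real
symmetric random matrices, Commun. Math. Phys. 223 (2001), 363--382.

\bibitem{EKS} A.~Edelman, E.~Kostlan, M.~Shub, How many eigenvalues of a random
matrix are real?, J. Amer. Math. Soc. 7 (1994), 247--267.

\bibitem{Ef} K.~Efetov, \emph{Supersymmetry in Disorder and Chaos}, Cambridge
University Press, 1997.

\bibitem{ER} L.~Erd\H os, V.~Riabov, The zigzag strategy for random band
matrices, preprint, 2025.

\bibitem{FZ} J.~Fan, G.~Zou, Poisson statistics of one-dimensional random band
matrices, arXiv:2609.23389.

\bibitem{F02} Y.~V.~Fyodorov, Negative moments of characteristic polynomials of
random matrices: Ingham--Siegel integral as an alternative to
Hubbard--Stratonovich transformation, Nucl. Phys. B 621 (2002), 643--674.

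\bibitem{FM} Y.~V.~Fyodorov, A.~D.~Mirlin, Scaling properties of localization
in random band matrices: a $\sigma$-model approach, Phys. Rev. Lett. 67 (1991),
2405--2409.

\bibitem{GR} P.~Ghosal, G.~Remy, Quantum unique ergodicity and the critical
crossover for 1-d Gaussian band matrices, arXiv:2611.15085.

\bibitem{Han} Y.~Han, Poisson and Ginibre statistics for non-Hermitian Gaussian
block band matrices, arXiv:2612.04018.

\bibitem{MO} A.~Maltsev, M.~Osman, Bulk universality for complex non-Hermitian
matrices with independent and identically distributed entries,
arXiv:2310.11429.

\bibitem{Mir} A.~D.~Mirlin, Statistics of energy levels and eigenfunctions in
disordered systems, Phys. Rep. 326 (2000), 259--382.

\bibitem{PS} L.~Pastur, M.~Shcherbina, \emph{Eigenvalue Distribution of Large
Random Matrices}, American Mathematical Society, 2011.

\bibitem{RV} B.~Rifkind, B.~Vir\'ag, Eigenvectors of the 1-dimensional critical
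random Schr\"odinger operator, arXiv:1605.00118.

\bibitem{SS18} M.~Shcherbina, T.~Shcherbina, Universality for 1d random band
matrices: sigma-model approximation, J. Stat. Phys. 172 (2018), 627--664;
arXiv:1802.03813.

\bibitem{SS21} M.~Shcherbina, T.~Shcherbina, Universality for 1d random band
matrices, Commun. Math. Phys. 385 (2021), 667--716; arXiv:1910.02999.

\bibitem{TS14} T.~Shcherbina, On the second mixed moment of the characteristic
polynomials of the 1D band matrices, arXiv:1209.3385.

\bibitem{YY} H.-T.~Yau, J.~Yin, Delocalization of one-dimensional random band
matrices, arXiv:2501.01718.
\end{thebibliography}
\end{document}
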